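\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\title{\textbf{Cones of cycles on the blow-ups of $(\pr^1)^n$ and $\pr^n$\\ in many points}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the pseudoeffective cone of $k$-dimensional cycles on the blow-up of $(\pr^1)^n$ or of $\pr^n$ in $r$ very general points. For $(\pr^1)^n$ and every fixed $k$, we prove that the largest $r$ for which this cone is generated by fibres and exceptional linear spaces is asymptotic to $n!/(k!)^{n/k}$. For $\pr^n$ and $k=2,3$, we prove that the largest $r$ for which it is generated by linear spaces is asymptotic to $(k+1)^{n/k}$. In both cases the main step is to show that the $k$-th power of a certain divisor is nef, although the divisor itself is not.
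\end{abstract}

\section{Introduction}
The pseudoeffective cone $\Eff_k(X)$ of a smooth complex projective $n$-fold $X$ is the closed cone spanned by the numerical classes of $k$-dimensional subvarieties. For curves and divisors there are many tools to compute it. For $2\leq k\leq n-2$ much less is known, mainly because it is hard to prove that a class of higher codimension is nef when it is not a product of nef divisors.

Blow-ups in $r$ very general points are a basic test case. For small $r$, the cone is spanned by the obvious subvarieties, and the problem is to find out how many points can be blown up before this stops being true.

For $\pr^n$, this problem was studied by Coskun, Lesieutre and Ottem \cite{CLO}. They showed that $\Eff_k$ is generated by linear spaces if $r\leq 2n-k+1$, and is not if $r\geq 2^{n-k+1}+k$. For curves they found the exact threshold $2^n$. Bini and Ugaglia \cite{BU1} studied the same problem for $(\pr^1)^n$, where the fibres of the projections play the role of linear spaces and the threshold for curves is $n!$. In \cite{BU2} they give a criterion for a cycle class not to be nef, which shows for instance that linear generation fails for surfaces on the blow-up of $\pr^4$ in nine points. To our knowledge, for fixed $k\geq 2$ the published lower bounds on both thresholds are linear in $n$.

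\medskip
\noindent
{\bf A. The blow-up of $(\pr^1)^n$.}
Let $X$ be the blow-up of $(\pr^1)^n$ in $r$ very general points, and let $1\leq k<n$. The cone $\Eff_k(X)$ is called \emph{fibre generated} if it is spanned by the $k$-planes in the exceptional divisors and the strict transforms of the fibres of the projections $(\pr^1)^n\to(\pr^1)^{n-k}$. Let $\varphi(n,k)$ be the largest $r$ for which this holds. We determine its asymptotic behaviour for every $k$.

\begin{thm}\label{mainproduct}
Fix $k\geq 1$ and $0<\gamma<1$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $n$ is large enough and $r\leq\gamma\, n!/(k!)^{n/k}$, then $\Eff_k(X)$ is fibre generated.
\item If $n>k$ and $r>n!/(k!)^{n/k}$, then $\Eff_k(X)$ is not fibre generated.
\end{enumerate}
In particular, $\varphi(n,k)\sim n!/(k!)^{n/k}$ as $n\to\infty$.
\end{thm}

Part (i) amounts to the following bound on multiplicities. It is an equality for every fibre through one of the points.

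\begin{cor}\label{maincor}
In the situation of Theorem \ref{mainproduct}(i), the multiplicities of a $k$-dimensional subvariety $V\subset(\pr^1)^n$ at the $r$ points add up to at most the sum of the degrees of the $\binom nk$ projections $V\to(\pr^1)^k$.
\end{cor}

\medskip
\noindent
{\bf B. The blow-up of $\pr^n$.}
Now let $X$ be the blow-up of $\pr^n$ in $r$ very general points. The cone $\Eff_k(X)$ is called \emph{linearly generated} if it is spanned by the $k$-planes in the exceptional divisors and the strict transforms of $k$-planes of $\pr^n$. Let $\ell(n,k)$ be the largest $r$ for which this holds.

\begin{thm}\label{mainprojective}
We have $\ell(n,k)\leq (k+1)^{n/k}$ for all $1\leq k<n$. For surfaces and threefolds this bound is asymptotically sharp:
\[
\ell(n,2)\sim 3^{n/2}\quad\text{and}\quad \ell(n,3)\sim 4^{n/3}\qquad\text{as } n\to\infty.
\]
\end{thm}

The upper bounds in both theorems come from an elementary dimension count (compare the criterion of \cite{BU2}), and the content lies in the lower bounds. These say that $D^k$ is nef for a divisor $D=H-\ep\sum E_i$, which is not nef when $k\geq 2$. We pass to a higher model and replace $D$ by a divisor $P$ that vanishes along the negative curves of $D$ to a higher order than nefness requires. We prove that $P$ is nef, and that the extra vanishing forces $D^k\cdot V\geq P^k\cdot V$.

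To prove that $P$ is nef, we give up the conditions at one of the points and use that this point is general with respect to the others. Arguments of this kind go back to K\"uchle's work on multipoint Seshadri constants \cite{Ku}. Positivity of divisors on blow-ups of $\pr^n$ along the spans of general points was studied by Dumitrescu and Postinghel \cite{DP}.

We do not determine the growth of $\ell(n,k)$ for $k\geq 4$. Remark \ref{remfour} shows where the argument stops.

\medskip
\noindent
{\bf Plan.} In Section \ref{prelim}, we translate the two generation properties into inequalities, prove the upper bounds, and give a criterion for comparing powers of two divisors. In Section \ref{secproduct}, we construct the divisor $P$ for $(\pr^1)^n$ and prove Theorem \ref{mainproduct}. In Section \ref{secprojective}, we construct nef divisors on the blow-up of $\pr^n$ along the spans of the points and prove Theorem \ref{mainprojective}.

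\section{Preliminaries}\label{prelim}
We work over $\mathbb{C}$. Subvarieties are irreducible and reduced. A class of codimension $s$ is \emph{nef} if it is non-negative on all $s$-dimensional subvarieties. Pull-backs of divisors are denoted by the same letter.

\begin{nota}\label{notation}
We use the following notation:
\begin{itemize}
\item $M$ is either $(\pr^1)^n$ with $H=\ol(1,\dots,1)$, so that $H^n=n!$, or $\pr^n$ with $H=\ol(1)$
\item $p_1,\dots,p_r$ are points of the standard chart $\mathbb{A}^n\subset M$ whose $nr$ coordinates are algebraically independent over $\Q$
\item $K_i$ is the field generated by the coordinates of the points $p_j$ with $j\neq i$
\item $X\to M$ is the blow-up of the points, with exceptional divisors $E_1,\dots,E_r$
\item for a given $k$ with $1\leq k<n$, we set $D=H-\ep\sum_iE_i$, where
\[
\ep=(k!)^{1/k}\ \text{ if } M=(\pr^1)^n,\qquad \ep=(k+1)^{-1/k}\ \text{ if } M=\pr^n.
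\]
\end{itemize}
\end{nota}

A very general configuration has algebraically independent coordinates. Any two such configurations are conjugate under an automorphism of $\mathbb{C}$, so they have the same cones. Note that a non-zero form with coefficients in $K_i$ does not vanish at $p_i$.

\subsection{Generation and multiplicities}
If $V\subset M$ is a $k$-dimensional subvariety with strict transform $\tilde V\subset X$, then
\[
D^k\cdot\tilde V=H^k\cdot V-\ep^k\sum_i\mult_{p_i}V.
\]

\begin{lem}\label{criterion}
The cone $\Eff_k(X)$ is fibre generated (resp.\ linearly generated) if and only if
\begin{equation}\label{ineq}
\ep^k\sum_i\mult_{p_i}V\leq H^k\cdot V\quad\text{for every $k$-dimensional subvariety }V\subset M.
\end{equation}
\end{lem}
\begin{proof}
For $\pr^n$ this is proved in \cite[Sect.~2]{CLO}. Let $M=(\pr^1)^n$. Denote by $e_i$ the class of a $k$-plane in $E_i$. For $|J|=k$, denote by $f_J$ the class of a general fibre along which the coordinates indexed by $J$ vary. The cone spanned by fibres and exceptional planes is generated by the classes $e_i$ and $f_J-e_i$.

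A $k$-dimensional subvariety of $E_i$ has class a positive multiple of $e_i$. A strict transform $\tilde V$ has class $\sum a_Jf_J-\sum b_ie_i$, where $a_J\geq 0$, $\sum a_J=H^k\cdot V/k!$ and $b_i=\mult_{p_i}V$. If $\sum b_i\leq\sum a_J$, this class is a non-negative combination of the generators. Conversely, the linear form $\sum a_J-\sum b_i$ is non-negative on the generators.
\end{proof}

In particular, both generation properties pass to subsets of the points.

\begin{lem}\label{upper}
If $r\ep^n>H^n$, then \eqref{ineq} fails.
\end{lem}
\begin{proof}
For a subvariety $W\subset M$ of dimension $m$, put $x(W)=\sum_i\mult_{p_i}W/(H^m\cdot W)$. Let $x_m$ be the supremum of $x(W)$ over all such $W$, so that $x_n=r/H^n$.

Suppose that $m\geq 2$, $x(W)>0$ and $0<t<x(W)^{-1/m}$. As $d\to\infty$, we have
\[
h^0(W,dH)\sim (H^m\cdot W)\frac{d^m}{m!},\qquad
\sum_i\operatorname{length}\bigl(\ol_W/\fm_{p_i}^{\lceil td\rceil}\ol_W\bigr)\sim\sum_i\mult_{p_i}W\,\frac{(td)^m}{m!}.
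\]
Hence for large $d$ there is a non-zero section of $dH|_W$ vanishing to order at least $td$ at every $p_i\in W$. Its cycle of zeros has degree $d\,H^m\cdot W$ and multiplicity at least $td\mult_{p_i}W$ at $p_i$. So some component $W'$ of this cycle satisfies $x(W')\geq t\,x(W)$.

This shows that $x_{m-1}\geq x_m^{(m-1)/m}$. Therefore $x_k\geq(r/H^n)^{k/n}>\ep^{-k}$.
\end{proof}

On a complete toric variety, every effective cycle is rationally equivalent to an effective combination of orbit closures (see \cite{FMSS}). Thus nefness can be tested on orbit closures.

\begin{lem}\label{onepoint}
On the blow-up of $(\pr^1)^n$ in one point, with exceptional divisor $E$, the class $H^s/s!+(-E)^s$ is nef for $1\leq s<n$.
\end{lem}
\begin{proof}
This blow-up is toric. An orbit closure of dimension $s$ is a linear space in $E$, a fibre missing the point, or the strict transform of a fibre through the point. The degree of the class on it is $1$, $1$ or $0$, respectively.
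\end{proof}

\subsection{Counting conditions}
A \emph{condition} is a pair $(\Lambda,t)$, where $t\geq 0$ and $\Lambda$ is a fibre in $(\pr^1)^N$ or a linear subspace of $\pr^N$, of dimension $m<N$. Points are allowed. We define its \emph{cost} to be
\[
\frac{t^{N-m}}{(N-m)!}\ \text{ in }(\pr^1)^N,\qquad\qquad \binom Nm t^{N-m}\ \text{ in }\pr^N.
\]
A section of $dH$ \emph{satisfies} $(\Lambda,t)$ if it vanishes to order at least $td$ along $\Lambda$.

\begin{lem}\label{count}
Consider finitely many conditions, defined over a field $K\subset\mathbb{C}$, whose costs add up to less than $1$. Then for large $d$ there is a non-zero section of $dH$ with coefficients in $K$ which satisfies all of them.
\end{lem}
\begin{proof}
In coordinates adapted to $\Lambda$, a section satisfies $(\Lambda,t)$ if it contains no monomial of degree less than $td$ in the $N-m$ equations of $\Lambda$. Put $b=\binom{\lceil td\rceil+N-m}{N-m}$. There are at most $b\,(d+1)^m$ such monomials in the first case, and at most $b\binom{d+m}{m}$ in the second. Divided by $h^0(dH)$, these numbers tend to the cost. So for large $d$ we have fewer $K$-linear equations than unknowns.
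\end{proof}

\subsection{Comparing powers of divisors}
For two divisor classes $D,A$ and $0\leq s\leq k-1$, we set
\[
Q_s(D,A)=\sum_{t=0}^s\binom{k-1-t}{s-t}D^tA^{s-t}.
\]

\begin{lem}\label{compare}
Let $D,P$ be $\R$-Cartier divisors on a projective variety $Y$, and let $V\subset Y$ be a $k$-dimensional subvariety. Suppose that:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $P$ is nef;
\item $D-P$ is a non-negative combination of effective Cartier divisors not containing $V$;
\item on every component $Z$ of $V\cap\Supp(D-P)$ we can write $P|_Z\equiv A+B$, where $B$ is nef and $Q_s(D|_Z,A)$ is nef for $1\leq s\leq k-1$.
\end{enumerate}
Then $D^k\cdot V\geq P^k\cdot V\geq 0$.
\end{lem}
\begin{proof}
We have $D^k-P^k=(D-P)\cdot Q$, where $Q=\sum_{t=0}^{k-1}D^tP^{k-1-t}$. By (b), the cycle $(D-P)\cdot V$ is a non-negative combination of the components $Z$. The binomial formula gives
\[
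Q\cdot Z=\sum_{s=0}^{k-1}Q_s(D,A)\cdot B^{k-1-s}\cdot Z.
\]
Since $B$ is a limit of ample classes, $B^{k-1-s}\cdot Z$ is a limit of effective $s$-cycles on $Z$. As $Q_0=1$, every term is non-negative by (c). The second inequality follows from (a).
\end{proof}

\section{Cycles on the blow-up of $(\pr^1)^n$}\label{secproduct}
In this section $M=(\pr^1)^n$, the integer $k$ is fixed, and $\ep=(k!)^{1/k}\geq 1$.

For $1\leq s<k$, the geometric mean of $k,k-1,\dots,k-s+1$ is larger than $\ep$. Hence we can fix an integer $q>\ep$, depending only on $k$, such that $c=\ep/q$ satisfies
\begin{equation}\label{choiceq}
(1-c)^s\binom ks\geq\frac{\ep^s}{s!}\qquad\text{for }1\leq s\leq k-1.
\end{equation}
We assume that $n\geq 2q$ and $n>k$.

\begin{nota}
We use the following notation:
\begin{itemize}
\item for $J\subset\{1,\dots,n\}$, $F_{i,J}$ is the $|J|$-dimensional fibre through $p_i$ along which the coordinates indexed by $J$ vary
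\item $t_{ij}$ is a linear form on the $j$-th factor vanishing at the $j$-th coordinate of $p_i$
\item $\fa_i\subset\ol_M$ is the ideal generated by the products $\prod_{j\in I}t_{ij}$ with $|I|=q$; its zero set $\Sigma_i$ is the union of the fibres $F_{i,J}$ with $|J|=q-1$
\item $Y\to X$ is the normalised blow-up of $\fa_1\cdots\fa_r\cdot\ol_X$, and $\fa_i\cdot\ol_Y=\ol_Y(-G_i)$
\item $P=H-c\sum_iG_i$.
\end{itemize}
\end{nota}

Two of the points differ in all $n\geq 2q$ coordinates, so the sets $\Sigma_i$ are pairwise disjoint. Since $\fa_i\subset\fm_{p_i}^q$, the divisor $G_i-qE_i$ is effective. Since $\fa_i\otimes\ol_M(H)$ is globally generated, $H-G_i$ is nef. On a subvariety of $Y$ which meets no $G_j$ with $j\neq i$, we can therefore write $P$ as a sum of two nef classes:
\begin{equation}\label{split}
P\equiv(1-c)H+c(H-G_i).
\end{equation}

\begin{lem}\label{local}
Let $C\subset Y$ be a curve not contained in any $G_j$, and let $\Gamma\subset M$ be its image. Let $f$ be a multihomogeneous form which does not vanish on $\Gamma$. Fix $i$ and $a>0$. Suppose that $f$ vanishes to order at least $a(q-|J|)$ along $F_{i,J}$ for $1\leq|J|\leq q-1$, and also for $J=\emptyset$ if $p_i\in\Gamma$.

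Then, on the normalisation of $\Gamma$, the form $f$ has at least $a\,G_i\cdot C$ zeros over $\Sigma_i$, counted with multiplicity.
\end{lem}
\begin{proof}
Consider a point of the normalisation over $\Sigma_i$, and let $w_j\in[0,\infty]$ be the order of $t_{ij}$ at this point. Renumber the factors so that $w_1\leq\dots\leq w_n$, and put $w_0=0$. The point contributes $w_1+\dots+w_q<\infty$ to $G_i\cdot C$.

Complete each $t_{ij}$ to a pair of homogeneous coordinates on the $j$-th factor. Consider a monomial of $f$ in these coordinates, and let $y_j$ be the exponent of $t_{ij}$ in it. By assumption, $\sum_{j>m}y_j\geq a(q-m)$ for $1\leq m\leq q-1$. The same holds for $m=0$ if $w_1>0$, because then $p_i\in\Gamma$. Hence the order of the monomial is at least
\[
\sum_j\min(w_j,w_q)\,y_j=\sum_{m=0}^{q-1}(w_{m+1}-w_m)\sum_{j>m}y_j\geq a\sum_{m=0}^{q-1}(w_{m+1}-w_m)(q-m).
\]
The right-hand side equals $a(w_1+\dots+w_q)$. We conclude by summing over the points.
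\end{proof}

\begin{prop}\label{nefproduct}
Fix $0<\gamma<1$. If $n$ is large enough and $r\leq\gamma\,n!/\ep^n$, then $P$ is nef.
\end{prop}
\begin{proof}
Let $C\subset Y$ be a curve, and let $S$ be the set of indices $i$ such that $C$ meets $G_i$. If $|S|\leq 1$, then $P\cdot C\geq 0$ by \eqref{split}.

Assume that $|S|\geq 2$. Since the $G_i$ are disjoint, $C$ is contained in none of them. Let $\Gamma\subset M$ be its image, and put
\[
g_i=G_i\cdot C\geq 0,\qquad g=\sum_{i\in S} g_i,\qquad S_0=\{i\mid p_i\in\Gamma\}\subset S.
\]

\medskip
\noindent
{\em Claim}. If $n$ is large enough in terms of $k$ and $\gamma$, there are an index $i_0\in S$, a number $\lambda$ with $\lambda(g-g_{i_0})\geq g$, an integer $d>0$, and a form $f$ of degree at most $d$ in each factor, with the following properties. The form $f$ does not vanish on $\Gamma$, and it satisfies the hypothesis of Lemma \ref{local} with $a=\lambda cd$ for every $i\in S\setminus\{i_0\}$.

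\medskip
Granting the claim, Lemma \ref{local} gives $d\,H\cdot C\geq\lambda cd(g-g_{i_0})\geq cdg$, that is, $P\cdot C\geq 0$. We prove the claim in two cases.

\medskip
\noindent
{\em Case 1: $|S_0|>n^2$.} Choose $i_0\in S_0$ with $g_{i_0}$ minimal. Then $g_{i_0}\leq g/(n^2+1)$, so we can take $\lambda=1+n^{-2}$. Impose the conditions $(F_{i,J},\lambda c(q-|J|))$ for all $i\neq i_0$ and $0\leq|J|\leq q-1$. Their total cost is at most
\[
r\sum_{m=0}^{q-1}\binom nm\frac{(\lambda c(q-m))^{n-m}}{(n-m)!}\leq\gamma\lambda^n+\sum_{m=1}^{q-1}n^{2m}\Bigl(\lambda\Bigl(1-\frac1q\Bigr)\Bigr)^{n-m}.
\]
The right-hand side tends to $\gamma<1$. By Lemma \ref{count}, some non-zero form $f$ with coefficients in $K_{i_0}$ satisfies these conditions. It does not vanish at the point $p_{i_0}\in\Gamma$.

\medskip
\noindent
{\em Case 2: $|S_0|\leq n^2$.} Choose $i_0\in S$ with $g_{i_0}$ minimal, and take $\lambda=|S|/(|S|-1)\leq 2$. The curve $\Gamma$ meets a fibre $F_{i_0,J_0}$ with $|J_0|=q-1$. Let $\pi\colon M\to(\pr^1)^N$, where $N=n-q+1$, be the projection forgetting the factors in $J_0$. Then $\pi(p_{i_0})\in\pi(\Gamma)$. On $(\pr^1)^N$ we impose:
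\begin{itemize}
\item the condition $(\pi(p_i),\lambda\ep)$, for $i\in S_0\setminus\{i_0\}$;
\item the condition $(F,\lambda c(q-1))$, for $i\in S\setminus\{i_0\}$ and every fibre $F$ of dimension $q-1$ through $\pi(p_i)$.
\end{itemize}
The total cost is at most
\[
n^2\,\frac{(2\ep)^N}{N!}+|S|\,n^{q-1}\,\frac{(\lambda c(q-1))^{n-2q+2}}{(n-2q+2)!}.
\]
The first term tends to $0$. If $|S|\leq n^2$, the second term is at most $n^{q+1}(2\ep)^n/(n-2q+2)!$, which tends to $0$. If $|S|>n^2$, we use $\lambda\leq 1+n^{-2}$ and $|S|\leq n!/\ep^n$ to bound the second term by
\[
n^{3q}\Bigl((1+n^{-2})\Bigl(1-\frac1q\Bigr)\Bigr)^{n-2q+2},
\]
which also tends to $0$.

By Lemma \ref{count}, some non-zero form $\bar f$ with coefficients in $K_{i_0}$ satisfies these conditions. It does not vanish at $\pi(p_{i_0})$, so $f=\pi^*\bar f$ does not vanish on $\Gamma$. For $1\leq|J|\leq q-1$, the image $\pi(F_{i,J})$ lies in a fibre of dimension $q-1$ through $\pi(p_i)$. Hence $f$ has the required orders of vanishing.
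\end{proof}

\begin{proof}[Proof of Theorem \ref{mainproduct}]
Part (ii) follows from Lemmas \ref{criterion} and \ref{upper}. For part (i), we check \eqref{ineq}. Let $V\subset M$ be a $k$-dimensional subvariety. If $V\subset\Sigma_i$ for some $i$, then $V$ contains no $p_j$ with $j\neq i$, and \eqref{ineq} follows from Lemma \ref{onepoint}.

Otherwise we apply Lemma \ref{compare} to the strict transform $\tilde V\subset Y$. Condition (a) is Proposition \ref{nefproduct}. Condition (b) holds because $D-P=c\sum_i(G_i-qE_i)$.

A component $Z$ as in (c) lies in some $G_i$. Following \eqref{split}, we take $A=(1-c)H$ and $B=c(H-G_i)$. On $Z$ we have $D\equiv H-\ep E_i$ and $H\cdot E_i=0$. So for $1\leq s\leq k-1$,
\[
Q_s(D,A)=\alpha_sH^s+\ep^s(-E_i)^s,\qquad\text{where }\ \alpha_s=\sum_{t=0}^s\binom{k-1-t}{s-t}(1-c)^{s-t}.
\]
Since $\sum_{t=0}^s\binom{k-1-t}{s-t}=\binom ks$, inequality \eqref{choiceq} gives $\alpha_s\geq\ep^s/s!$. Therefore
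\[
Q_s(D,A)=\Bigl(\alpha_s-\frac{\ep^s}{s!}\Bigr)H^s+\ep^s\Bigl(\frac{H^s}{s!}+(-E_i)^s\Bigr)
\]
is nef, by Lemma \ref{onepoint} and the projection formula. Lemma \ref{compare} now gives $D^k\cdot\tilde V\geq 0$, which is \eqref{ineq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
This is \eqref{ineq}, since the degrees of the projections add up to $H^k\cdot V/k!$.
\end{proof}

\section{Cycles on the blow-up of $\pr^n$}\label{secprojective}
In this section $M=\pr^n$. For $k\geq 2$, the divisor $D$ is negative on the line through any two of the points, so the points can no longer be treated one at a time. Moreover, there are $\binom r2$ such lines, which limits the order of vanishing that we can impose along them.

\subsection{Nef divisors on the blow-up along the spans}
For a non-empty set $I\subset\{1,\dots,r\}$, let $\Lambda_I$ be the span of the points $p_i$ with $i\in I$. Fix $q\geq 0$ and assume that $n\geq 2q$. For $|I|,|J|\leq q$ we then have $\Lambda_I\cap\Lambda_J=\Lambda_{I\cap J}$, where $\Lambda_\emptyset=\emptyset$.

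Let $Y\to\pr^n$ be obtained by blowing up the strict transforms of all $\Lambda_I$ with $|I|\leq q$, in order of increasing dimension. Let $E_I\subset Y$ be the exceptional divisor over $\Lambda_I$. The divisor $E_{\{i\}}$ is the pull-back of $E_i$. We recall the standard description of this model (see \cite{DCP}).
\begin{enumerate}[label=\normalfont(W\arabic*)]
\item $Y$ is smooth, and $E_I\cap E_J=\emptyset$ unless $I\subset J$ or $J\subset I$.
\item The projection from $\Lambda_I$ extends to a morphism $\pi_I\colon Y\to\pr^{n-|I|}$. The pull-back of a hyperplane has class $h_I=H-\sum_{\emptyset\neq J\subset I}E_J$.
\item $E_I\simeq\Pi_I\times Y_I$. Here $\Pi_I$ is the iterated blow-up of $\Lambda_I$ along all $\Lambda_J$ with $J\subsetneq I$. The variety $Y_I$ is constructed like $Y$, from the points $\pi_I(p_j)\in\pr^{n-|I|}$ with $j\notin I$, and with $q-|I|$ in place of $q$. For $J\subsetneq I$, the divisor $E_J$ restricts to the pull-back of the divisor $E_J$ of $\Pi_I$. For $J\supsetneq I$, it restricts to the pull-back of the divisor $E_{J\setminus I}$ of $Y_I$.
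\end{enumerate}
The projected points in (W3) are again very general. We write $\pi_\emptyset$ for the morphism $Y\to\pr^n$.

The variety $\Pi_I$ is the toric variety of the permutohedron. Its orbit closures correspond to chains of non-empty proper subsets of $I$. An invariant curve has \emph{type} $t$ if $t\in\{1,\dots,|I|-1\}$ is the only cardinality missing from its chain.

For $\delta=(\delta_1,\dots,\delta_q)\in\R^q$, we put $\delta_0=1$ and $\delta_{q+1}=0$, and we set
\[
P_\delta=H-\sum_{1\leq|I|\leq q}\delta_{|I|}E_I,\qquad\quad \Delta_t=\delta_{t-1}-2\delta_t+\delta_{t+1}\quad(1\leq t\leq q).
\]

\begin{lem}\label{restrict}
Let $|I|=m$. Then $P_\delta|_{E_I}\equiv A+B$, where
\[
A=(1-\delta_m)H-\sum_{\emptyset\neq J\subsetneq I}(\delta_{|J|}-\delta_m)E_J,\qquad B=\delta_mh_I-\sum_{J\supsetneq I}\delta_{|J|}E_{J\setminus I}
\]
are pulled back from $\Pi_I$ and from $Y_I$, respectively. The class $A$ has degree $\Delta_t$ on every invariant curve of type $t$.
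\end{lem}
\begin{proof}
For the first statement, eliminate $E_I$ using (W2), and apply (W1) and (W3). If all $\Delta_t$ are positive, the polytope of $A$ is the permutohedron whose vertices are the permutations of $(\delta_0-\delta_1,\dots,\delta_{m-1}-\delta_m)$. A curve of type $t$ corresponds to an edge along which the $t$-th and $(t+1)$-th of these values are exchanged, and this edge has lattice length $\Delta_t$. The general case follows, since the degree is an affine function of $\delta$.
\end{proof}

Let $0<\ep<1$. We say that $\delta$ is \emph{$\ep$-admissible} if
\[
\delta_t>0\text{ and }\Delta_t\geq 0\quad(1\leq t\leq q),\qquad\delta_1\leq\ep,\qquad\delta_{t+1}<\ep\delta_t\quad(1\leq t<q).
\]
In this case $\delta$ is decreasing, and $\delta_m<\ep^m$ for $m\geq 2$.

\begin{prop}\label{nefprojective}
Let $0<\ep<1$ and $0<\gamma<1$, and let $\delta$ be $\ep$-admissible. If $n$ is large enough and $r\leq\gamma\ep^{-n}$, then $P_\delta$ is nef.
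\end{prop}
\begin{proof}
We use induction on $q$, the case $q=0$ being trivial. Let $C\subset Y$ be a curve.

Suppose first that $C\subset E_I$, with $|I|=m$. In Lemma \ref{restrict}, the class $A$ is nef. Moreover $B=\delta_mP_{\delta'}$ on $Y_I$, where $\delta'_t=\delta_{m+t}/\delta_m$ for $1\leq t\leq q-m$. The sequence $\delta'$ is $\ep'$-admissible for some $\ep'<\ep$, and $\gamma\ep^{-n}\leq\gamma(\ep')^{-(n-m)}$ for large $n$. So $B$ is nef by induction, and $P_\delta\cdot C\geq 0$.

Suppose now that $C$ lies in no $E_I$, and let $\Gamma\subset\pr^n$ be its image. Put
\[
w=\sum_I\delta_{|I|}E_I\cdot C,\qquad w_i=\sum_{I\ni i}\delta_{|I|}E_I\cdot C,
\]
so that $\sum_iw_i\leq qw$. Let $S=\{i\mid w_i>0\}$ and $S_0=\{i\mid p_i\in\Gamma\}\subset S$. We have to show that $H\cdot C\geq w$.

\medskip
\noindent
{\em Case 1: $|S|\leq n+1$.} Complete the points $p_i$, $i\in S$, to a set of $n+1$ coordinate points by adding general points of $\pr^n$. Since $\Gamma$ lies in no $\Lambda_I$ with $|I|\leq q$, it lies in no span of $q$ coordinate points. Hence there are $q+1$ coordinate hyperplanes $L_1,\dots,L_{q+1}$ which do not contain $\Gamma$.

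The divisor $\Theta=\sum_{t=1}^{q+1}(\delta_{t-1}-\delta_t)L_t$ has degree $1$, and its coefficients are positive and non-increasing. For $I\subset S$ with $|I|\leq q$, at most $|I|$ of the $L_t$ fail to contain $\Lambda_I$. So $\Theta$ has multiplicity at least $\delta_{|I|}$ along $\Lambda_I$. Since $E_I\cdot C=0$ for $I\not\subset S$, intersecting the pull-back of $\Theta$ with $C$ gives $H\cdot C\geq w$.

\medskip
In the two remaining cases, we find an index $i_0$, a number $\lambda$ with $\lambda(w-w_{i_0})\geq w$, and a form $f$ of some degree $d>0$ with the following property:
\begin{itemize}
\item[$(*)$] $f$ does not vanish on $\Gamma$, and it vanishes to order at least $\lambda\delta_{|I|}d$ along $\Lambda_I$ whenever $i_0\notin I$ and $E_I\cdot C>0$.
\end{itemize}
This suffices, because $(*)$ gives $d\,H\cdot C\geq\lambda d(w-w_{i_0})\geq dw$.

\medskip
\noindent
{\em Case 2: $|S_0|>n^2$.} Choose $i_0\in S_0$ with $w_{i_0}\leq qw/n^2$, and take $\lambda=(1-q/n^2)^{-1}$. Impose the conditions $(\Lambda_I,\lambda\delta_{|I|})$ for all $I$ with $|I|\leq q$ and $i_0\notin I$. The total cost is at most
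\[
\gamma\lambda^n+\sum_{m=2}^q\ep^{-mn}\,n^{m-1}(\lambda\delta_m)^{n-m+1}.
\]
This tends to $\gamma$, since $\lambda^n\to 1$ and $\delta_m<\ep^m$. Lemma \ref{count} gives a non-zero form $f$ with coefficients in $K_{i_0}$ which satisfies these conditions. It does not vanish at $p_{i_0}\in\Gamma$, so $(*)$ holds.

\medskip
\noindent
{\em Case 3: $|S|>n+1$ and $|S_0|\leq n^2$.} Choose $i_0\in S$ with $w_{i_0}\leq qw/n$, and take $\lambda=(1-q/n)^{-1}$. Choose $I_0\ni i_0$ such that $C$ meets $E_{I_0}$. Put $J=I_0\setminus\{i_0\}$, $\pi=\pi_J$ and $N=n-|J|$, and choose $\pi$ to be defined over $K_{i_0}$. The morphism $\pi$ contracts $E_{I_0}$ to the point $\pi(p_{i_0})$, so this point lies on $\pi(C)$. On $\pr^N$ we impose:
\begin{itemize}
\item the condition $(\pi(p_i),\lambda\delta_1)$, for $i\in S_0\setminus I_0$;
\item the condition $(\pi(p_i),\lambda\delta_2)$, for $i\notin I_0$;
\item the condition $(\pi(\Lambda_I),\lambda\delta_{|I|})$, for $I\cap I_0=\emptyset$ and $2\leq|I|\leq q$.
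\end{itemize}
The total cost is at most
\[
n^2(\lambda\ep)^N+\ep^{-n}(\lambda\delta_2)^N+\sum_{m=2}^q\ep^{-mn}\,n^{m-1}(\lambda\delta_m)^{N-m+1}.
\]
This tends to $0$, since $\lambda^n$ is bounded and $N>n-q$. Lemma \ref{count} gives a non-zero form $\bar f$ of degree $d$ with coefficients in $K_{i_0}$ which satisfies these conditions. It does not vanish at $\pi(p_{i_0})$, so its pull-back $f$ to $\pr^n$ does not vanish on $\Gamma$.

It remains to check the orders in $(*)$. Let $I$ be such that $i_0\notin I$ and $E_I\cdot C>0$. If $I\subset J$, then $f$ has order $d$ along $\Lambda_I$, and $\lambda\delta_{|I|}\leq 1$ for large $n$. Otherwise, the order of $f$ along $\Lambda_I$ equals the order of $\bar f$ along $\pi(\Lambda_{I\setminus J})$. If $|I|=1$, then $I\subset S_0$ and we use the first condition. If $|I|\geq 2$, we use the second condition when $|I\setminus J|=1$, and the third when $|I\setminus J|\geq 2$. Since $\delta$ is decreasing, the order is at least $\lambda\delta_{|I|}d$ in each case.
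\end{proof}

\subsection{Surfaces and threefolds}
We now take $\ep=(k+1)^{-1/k}$ as in Notation \ref{notation}, and $q=k+1$. On $Y$ we have $D=P_{(\ep,0,\dots,0)}$. Let $|I|\geq 2$. By Lemma \ref{restrict}, the class $D|_{E_I}$ is pulled back from $\Pi_I$, and its degrees on curves of types $1,2,3$ are
\[
-\eta,\quad\ep,\quad 0,\qquad\text{where }\eta=2\ep-1.
\]

\begin{lem}\label{numerics}
Let $\delta=(\ep,\,0.32,\,0.07)$ if $k=2$, and $\delta=(\ep,\,0.395,\,0.24,\,0.1)$ if $k=3$. Then $\delta$ is $\ep$-admissible. Moreover, for $2\leq|I|\leq k+1$ and $A$ as in Lemma \ref{restrict}, the classes $Q_s(D,A)$ with $1\leq s\leq k-1$ are nef on $\Pi_I$.
\end{lem}
\begin{proof}
Rounded to four decimal places, the relevant numbers are as follows.
\[
\begin{array}{c|ccc|cccc}
k&\ep&\ep^2&\eta&\Delta_1&\Delta_2&\Delta_3&\Delta_4\\ \hline
2&0.5774&0.3333&0.1547&0.1653&0.0074&0.18&\\
3&0.6300&0.3969&0.2599&0.1351&0.0800&0.015&0.04
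\end{array}
\]
In both cases all $\Delta_t$ are positive and $\delta_2<\ep^2$. For $k=2$ we have $\ep\delta_2>0.18>\delta_3$. For $k=3$ we have $\ep\delta_2>0.248>\delta_3$ and $\ep\delta_3>0.15>\delta_4$. So $\delta$ is $\ep$-admissible.

We test nefness on orbit closures. The class $Q_1=D+(k-1)A$ has degree $(k-1)\Delta_1-\eta>0$ on curves of type $1$. On curves of the other types, both $D$ and $A$ have non-negative degree.

It remains to consider $Q_2=D^2+DA+A^2$ for $k=3$. An invariant surface corresponds to a chain from which two cardinalities $t<t'\leq 3$ are missing, and its invariant curves have types $t$ and $t'$. Let $L$ and $L'$ be divisors whose degrees on these two types are $(u,v)$ and $(u',v')$.
\begin{itemize}
\item If $(t,t')=(1,3)$, the surface is $\pr^1\times\pr^1$, and $L\cdot L'=uv'+u'v$. The degree of $Q_2$ is $(2\Delta_1-\eta)\Delta_3>0$.
\item If $(t,t')=(2,3)$, then $D$ and $A$ are nef on the surface, so the degree of $Q_2$ is non-negative.
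\item If $(t,t')=(1,2)$, the surface is the del Pezzo surface of degree $6$, and the two types alternate around its hexagon of $(-1)$-curves. Hence $L\cdot L'=uu'+vv'+2(uv'+u'v)$. We obtain
\begin{align*}
D^2&=1-3\ep^2>-0.191,\\
D\cdot A&=\Delta_1+(2-3\ep)\Delta_2>0.143,\\
A^2&=\Delta_1^2+4\Delta_1\Delta_2+\Delta_2^2>0.067,
\end{align*}
and the sum is positive.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainprojective}]
The upper bound follows from Lemmas \ref{criterion} and \ref{upper}.

Let $k\in\{2,3\}$ and $0<\gamma<1$. Let $n$ be large and $r\leq\gamma(k+1)^{n/k}=\gamma\ep^{-n}$. We check \eqref{ineq} for a $k$-dimensional subvariety $V\subset\pr^n$. If $V\subset\Lambda_I$ with $|I|\leq k+1$, then $V$ is a $k$-plane through exactly $k+1$ of the points, and \eqref{ineq} is an equality.

Otherwise we apply Lemma \ref{compare} to the strict transform $\tilde V\subset Y$ and to $P=P_\delta$, with $\delta$ as in Lemma \ref{numerics}. Condition (a) is Proposition \ref{nefprojective}. Condition (b) holds because $D-P=\sum_{|I|\geq 2}\delta_{|I|}E_I$.

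A component $Z$ as in (c) lies in some $E_I$ with $|I|\geq 2$, and we use the decomposition $A+B$ of Lemma \ref{restrict}. The class $B$ is nef on $Y_I$, since it is the restriction of $P$ to a fibre of $E_I\to\Pi_I$. The classes $Q_s(D,A)$ are nef on $Z$ by Lemma \ref{numerics} and the projection formula. Hence $D^k\cdot\tilde V\geq 0$.

By Lemma \ref{criterion}, the cone $\Eff_k(X)$ is linearly generated. As $\gamma<1$ is arbitrary, we conclude that $\ell(n,k)\sim(k+1)^{n/k}$.
\end{proof}

\begin{rem}\label{remfour}
{\rm If $\delta_1=\ep$, the class $Q_1$ is non-negative on curves of type $1$ exactly when $(k-1)\delta_2\geq k(2\ep-1)$, while admissibility requires $\delta_2<\ep^2$. For $k=4$ and $\ep=5^{-1/4}$ we have
\[
3\ep^2<1.342<1.349<4(2\ep-1),
\]
so no choice of $\delta$ works. We do not know whether $\ell(n,4)\sim 5^{n/4}$.}
\end{rem}

\end{document}
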